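# Real components of Langlands dual Hitchin fibres, from one lemma on dual lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, García-Prada and Hurtubise proved that corresponding real Hitchin fibres for a semisimple group and its Langlands dual have the same number of components, and they gave a perfect pairing of component groups. Their proof rests on the Donagi–Pantev duality theorem and on the classification of integral representations of $\mathbb Z/2$. We give a short proof that uses neither. Both are replaced by one three-line lemma on dual lattices. Langlands duality enters through the identity $\frac12\langle\alpha^\vee,\alpha\rangle=1$, and there are no case distinctions.

## 1. Statement and background

### 1.1 The theorem

We state the main theorem of [BGH] (Theorem 1.1 there) in two parts.

Let $V,V'$ be complex vector spaces that are dual as real vector spaces, and let $\Lambda\subset V$ and $\Lambda'\subset V'$ be dual lattices. Put $A=V/\Lambda$ and $A'=V'/\Lambda'$. Let $\tau$ be an antilinear involution of $V$ preserving $\Lambda$, whose transpose $\tau^t$ is also antilinear. The last condition is automatic when $A,A'$ are dual abelian varieties.

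Write $V_\pm$ for the eigenspaces of $\tau$, and put $\Lambda_-=\Lambda\cap V_-$ and $\pi_-=(1-\tau)/2$. Define $V'_\pm$, $\Lambda'_-$ and $\pi_-$ on $V'$ in the same way, using $\tau^t$.

**Theorem A.**

1. *The group of components of the fixed locus is $\pi_0(A^\tau)=\frac12\Lambda_-/\pi_-\Lambda$. The same formula applies to $A'$ with any real structure.*
2. *The rule $(\lambda/2,\mu/2)\mapsto\langle\lambda,\mu\rangle \bmod 2$ defines a perfect pairing*
$$\frac{\frac12\Lambda_-}{\pi_-\Lambda}\times\frac{\frac12\Lambda'_-}{\pi_-\Lambda'}\longrightarrow\mathbb Z/2 .$$
3. *The fixed loci of $\tau$ on $A$, of $\tau^t$ on $A'$, and of $-\tau^t$ on $A'$ all have the same number of components.*

Now let $X$ be a compact Riemann surface of genus at least $2$, with an antiholomorphic involution $\tau_X$. Let $G$ be a connected complex semisimple group, with a real structure preserving a maximal torus $T$, and let $W$ be the Weyl group. Write $T=\mathfrak t/L$ additively, where $L$ is the cocharacter lattice. Put $\mathfrak a=L\otimes\mathbb R$, so that $\mathfrak t=\mathfrak a\oplus i\mathfrak a$. The real structure induces an antilinear involution $\theta$ of $\mathfrak t$ that preserves $L$.

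Primes refer to the Langlands dual group $G'={}^LG$. Thus $L'=\operatorname{Hom}(L,\mathbb Z)$, and the roots $\alpha\in L'$ and coroots $\alpha^\vee\in L$ exchange roles. As in [BGH], we give $G'$ a dual real structure, which acts on $L'$ by $\theta^t$. A sign $\epsilon=\pm1$ then defines an involution on the Higgs moduli space of each group:
$$\rho(P,\phi)=\big(\tau_X^*\overline P,\ \epsilon\,\overline{\tau_X^*\phi}\big).$$

The Killing form identifies $\mathfrak t$ with $\mathfrak t'$, compatibly with $W$ and with the real structures. It therefore identifies the two Hitchin bases with their involutions, and also the cameral curves over corresponding points.

**Theorem B.** *Let $b$ be a real point of the Hitchin base outside the discriminant. Let $F$ and $F'$ be connected components of the Hitchin fibres over $b$ for $G$ and $G'$, each containing a real point. With these points as origins, $F=V/\Lambda$ and $F'=V'/\Lambda'$ for dual lattices $\Lambda,\Lambda'$, and $\rho$ acts by antilinear involutions $\tau$ and $\tau'=-\tau^t$.*

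*Consequently Theorem A applies, and the real loci of $F$ and $F'$ have the same number of components.*

The components $F,F'$ are the fibres of fixed topological type considered in [BGH]. Any two types are allowed.

**The sign.** The pairing in A(2) must be read with the transposed involution, as it is in the proof in [BGH]. If $\Lambda'_-$ were defined using $-\tau^t$, the pairing would be identically zero. The geometric involution on $F'$ is nevertheless $-\tau^t$. This distinction is not made in [BGH], and it is the reason we prove A(3) for both signs.

### 1.2 Previous proofs

The known proof has three ingredients.

* **Duality of the complex fibres.** This is a theorem of Donagi and Pantev [DP]. They compare the cohomology of three group schemes on $X$, using constructible sheaves; the groups $\mathrm{SO}(2r+1)$ and $\mathrm{Sp}(r)$ are exceptional in this comparison. Chen and Zhu [CZ, §3] gave an algebraic proof using Picard stacks.
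* **Compatibility of that duality with the real structures.** This is [BGH, Proposition 3.1], which appeals to the way the duality is constructed.
* **The lattice statement.** In [BGH] the lattice is decomposed into indecomposable $\mathbb Z[\mathbb Z/2]$-modules [CR, Theorem 74.3], and each type is checked. Alternatively, one can use duality in Tate cohomology [Br, VI.7], [Mi, I, Remark 3.7].

Suzuki [Su, proof of Proposition 5.1] obtains the equal count for a real abelian variety and its dual, with the sign $-\tau^t$, from lattice indices and Tate cohomology. The description of real components in terms of $2$-torsion is classical; see [GH, §1].

### 1.3 What is new

The new step is a direct proof that the two period lattices are dual. We cut the cameral curve into cells so that each ramification point is the *midpoint of an edge*. The period lattices then come from cochain lattices that are dual edge by edge. One classical lemma passes this duality to cohomology, and the same lemma proves A(2). The pairing is an explicit integral, so compatibility with the real structures is a change of variables.

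Theorem A is elementary, and we claim no novelty for its ingredients. The simplification is that the whole theorem, including the duality that [BGH] imports, now follows from that lemma and the topology of a surface. We do not reprove the stronger results of [DP] and [CZ] on families and stacks, which are not needed.

The only result about Higgs bundles that we quote is abelianization, stated in §3.1. The earlier proofs also start from it. It concerns one group at a time and involves neither duality nor real structures.

## 2. The lemma and Theorem A

**Lemma** (the rational case of Kronecker's theorem). *Let $M\subset E$ and $M'\subset E'$ be dual lattices in dual real vector spaces. Let $B\subset E$ be a subspace spanned by vectors of $M$. Then, for $v\in E$,*
$$v\in M+B\iff\langle v,\,M'\cap B^\perp\rangle\subset\mathbb Z .$$

*Proof.* The image of $M$ in $E/B$ is a lattice. Its dual lattice in $(E/B)^*=B^\perp$ is, by definition, $M'\cap B^\perp$. A lattice is the dual of its dual. ∎

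*Proof of Theorem A.* (1) A vector $v$ maps into $A^\tau$ exactly when $2\pi_-v=v-\tau v\in\Lambda$, that is, when $v\in V_+\oplus\frac12\Lambda_-$. The identity component of $A^\tau$ is therefore the image of $V_+$, whose preimage is $V_++\Lambda=V_+\oplus\pi_-\Lambda$. Taking the quotient gives (1).

(2) Apply the Lemma to $B=V_+=(1+\tau)V$, whose annihilator is $V'_-$. For $\lambda\in\Lambda_-$ it gives
$$\lambda/2\in\pi_-\Lambda\iff\lambda/2\in\Lambda+V_+\iff\langle\lambda,\Lambda'_-\rangle\subset2\mathbb Z .$$
So the left kernel of the pairing on $\frac12\Lambda_-\times\frac12\Lambda'_-$ is exactly $\pi_-\Lambda$. By symmetry, the right kernel is exactly $\pi_-\Lambda'$.

(3) Parts (1) and (2) give the equality for $\tau$ and $\tau^t$. It remains to show that changing the sign of a real structure does not change the count; we do this in the notation of $A$.

Multiplication by $i$ exchanges $V_+$ and $V_-$, so the identity component of $A^\tau$ is a real torus of dimension $n=\dim_{\mathbb C}A$. By (1), every component is a translate of it by a $2$-torsion point, and so contains exactly $2^n$ points of $A[2]$. Hence $|\pi_0(A^\tau)|=2^{-n}|A[2]^\tau|$. Finally, $\tau$ and $-\tau$ agree on $A[2]$. ∎

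## 3. Proof of Theorem B

### 3.1 Abelianization

Let $p:C\to X$ be the cameral cover at $b$. Thus $C\subset K_X\otimes\mathfrak t$ is the preimage of the section $b$ of $(K_X\otimes\mathfrak t)/W$. Since $b$ is outside the discriminant, $C$ is a smooth compact $W$-Galois cover, and each ramification point has stabilizer $\{1,s_\alpha\}$ for some root $\alpha$. Here $s_\alpha(a)=a-\alpha(a)\alpha^\vee$. Below, "equivariant" always means $W$-equivariant.

For $U\subset X$ open, call a map $u:p^{-1}(U)\to T$ *admissible* if it is equivariant and
$$\alpha(u(y))=0\ \text{ in }\mathbb C/\mathbb Z\qquad\text{whenever } s_\alpha y=y.$$
An equivariant map to $\mathfrak t$ is automatically admissible modulo $L$. Let $\mathcal T$ be the sheaf on $X$ of holomorphic admissible maps. Its Lie algebra $\operatorname{Lie}\mathcal T$ is the sheaf of equivariant holomorphic maps to $\mathfrak t$.

**Abelianization** ([DG]; see also the summary in [CZ, §2]). *The sheaf of automorphisms of every Higgs bundle $(P,\phi)$ over $b$ is $\mathcal T$. At an unramified point $y$ over $x$, the value of an automorphism is its expression in a frame of $P_x$ in which $\phi(x)=y$. Regluing by cocycles makes the Hitchin fibre a torsor under $H^1(X,\mathcal T)$. Each connected component of the fibre is a torsor under the abelian variety $A=H^1(X,\mathcal T)^0$, whose exponential map is the natural map $H^1(X,\operatorname{Lie}\mathcal T)\to H^1(X,\mathcal T)$.*

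The natural map $H^1(C,\mathbb R)\to H^1(C,\mathcal O)$ is a real isomorphism. Hence $A=V/\Lambda$, where
$$V=H^1(X,\operatorname{Lie}\mathcal T)=H^1(C,\mathcal O\otimes\mathfrak t)^W=H^1(C,\mathfrak a)^W .$$

Represent a class in $V$ by an equivariant closed $\mathfrak a$-valued $1$-form $\omega$. Cover $X$ by small discs $U_i$, and write $\omega=df_i$ on $p^{-1}(U_i)$ with $f_i$ valued in $\mathfrak a$. By averaging, we may take $f_i$ equivariant. The image of $[\omega]$ in $A$ is the class of the cocycle $f_i-f_j \bmod L$. We claim that
$$[\omega]\in\Lambda\iff\omega=du\ \text{ for some admissible } u:C\to\mathfrak a/L. \tag{1}$$

Given $u$, the maps $f_i-u$ are admissible and locally constant, and they trivialize the cocycle. Conversely, suppose that $f_i-f_j=t_i-t_j$ with $t_i\in\mathcal T(U_i)$. Then $u=f_i-t_i$ is a global admissible map to $T$. Its imaginary part $-\operatorname{Im}t_i$ is harmonic on the compact curve $C$, hence locally constant. So the holomorphic maps $t_i$ are locally constant, and $\omega=d(\operatorname{Re}u)$ with $\operatorname{Re}u$ admissible. This proves (1).

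All of this applies to $G'$ on the same curve $C$. By Poincaré duality, $V$ and $V'$ are dual under
$$\langle\omega,\omega'\rangle=\frac1{|W|}\int_C\langle\omega\wedge\omega'\rangle . \tag{2}$$

### 3.2 The lattices $\Lambda$ and $\Lambda'$ are dual

**Cells.** Triangulate $X$ so that the branch points lie in the interiors of distinct triangles. Join each branch point to a vertex of its triangle by an arc inside the triangle. Let $\Gamma$ be the cell decomposition of $C$ obtained by taking preimages, where the two lifts of an arc that meet at a ramification point count as a single edge. Call such an edge a *diagonal*.

Around a ramification point $y$, the triangle lifts to a hexagon on which $s_\alpha$ acts by a half-turn. The diagonal through $y$ cuts this hexagon into two quadrilaterals, which $s_\alpha$ exchanges. Thus $W$ permutes the vertices, the faces and the non-diagonal edges freely, while the diagonal through $y$ is reversed by $s_\alpha$.

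Let $\Gamma'$ be the dual cell decomposition, drawn equivariantly. The edge $e^*$ dual to $e$ is oriented so that $e\cdot e^*=+1$. The dual of the diagonal through $y$ also passes through $y$ and is reversed by $s_\alpha$. So $\Gamma'$ has the same properties as $\Gamma$.

**Cochains.** Let $E$ be the space of equivariant $\mathfrak a$-valued $1$-cochains on $\Gamma$. Such a cochain is given by one value for each orbit of edges. The value is arbitrary on a free orbit, and lies in $\mathbb R\alpha^\vee$ on a diagonal reversed by $s_\alpha$. Let $M\subset E$ be the lattice where these values lie in $L$ and in $\mathbb Z\alpha^\vee$, respectively. Define $M'\subset E'$ on $\Gamma'$ in the same way, using $L'$ and $\mathbb Z\alpha$.

Pair $E$ with $E'$ by
$$\langle z,z'\rangle=\frac1{|W|}\sum_e\langle z(e),z'(e^*)\rangle .$$
On cocycles this is the usual cellular formula for (2). A free orbit of edges contributes the perfect pairing of $L$ with $L'$. An orbit of diagonals has $|W|/2$ elements, so it pairs $\mathbb Z\alpha^\vee$ with $\mathbb Z\alpha$ by
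$$\tfrac12\langle\alpha^\vee,\alpha\rangle=1 .$$
Therefore **$M$ and $M'$ are dual lattices.**

Let $B\subset E$ consist of the coboundaries $\delta f$ of equivariant $\mathfrak a$-valued $0$-cochains $f$. It is a rational subspace, so it is spanned by vectors of $M$. If $v^*$ denotes the face dual to the vertex $v$, summation by parts gives
$$\langle\delta f,z'\rangle=\pm\frac1{|W|}\sum_v\langle f(v),\delta z'(v^*)\rangle .$$
Since $f$ can take an arbitrary value on each orbit of vertices, $B^\perp$ is the space of cocycles in $E'$.

**Periods.** Let $z\in E$ be the cochain $z(e)=\int_e\omega$. We claim that
$$[\omega]\in\Lambda\iff z\in M+B. \tag{3}$$

The equivariant maps $u:C\to\mathfrak a/L$ with $du=\omega$ are exactly the maps
$$u(q)=f(v)+\int_v^q\omega \pmod L\qquad(v\text{ any vertex}),$$
where $f$ is an equivariant $0$-cochain such that $z-\delta f$ takes values in $L$. Indeed, for such an $f$ the formula is independent of the vertex and the path, because every path between vertices is homotopic to an edge path. Conversely, the values of $u$ at the vertices lift to an equivariant $f$, because $W$ acts freely on the vertices.

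Let $e$ be a diagonal running from $v$ through $y$ to $s_\alpha v$. Then $a=f(v)+\int_v^y\omega$ is a lift of $u(y)$ to $\mathfrak a$. Equivariance gives $z(e)=(1-s_\alpha)\int_v^y\omega$ and $\delta f(e)=-(1-s_\alpha)f(v)$, so
$$(z-\delta f)(e)=(1-s_\alpha)a=\alpha(a)\,\alpha^\vee .$$
Thus $u$ is admissible exactly when $z-\delta f\in M$, and (3) follows from (1).

**Conclusion.** By averaging, equivariant cocycles in the same cohomology class differ by the coboundary of an equivariant cochain. So (3), applied to $G'$ and $\Gamma'$, says that $\Lambda'$ is the set of classes of the cocycles in $M'$, that is, of the elements of $M'\cap B^\perp$. The Lemma now gives
$$[\omega]\in\Lambda\iff z\in M+B\iff\langle z,M'\cap B^\perp\rangle\subset\mathbb Z\iff\langle\omega,\Lambda'\rangle\subset\mathbb Z .$$
Hence $\Lambda$ and $\Lambda'$ are dual under (2).

### 3.3 The real structures

Write $\eta\mapsto\bar\eta$ for the natural antilinear lift of $\tau_X$ to $K_X$. Define an antiholomorphic involution of $K_X\otimes\mathfrak t$ by $\sigma(\eta\otimes a)=\epsilon\,\bar\eta\otimes\theta a$. Since $b$ is real, $\sigma$ preserves $C$. The group $G'$ gives the same involution of $C$, because the Killing form carries $\theta$ to $\theta^t$.

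A frame of $P_x$ in which $\phi(x)=y$ gives a frame of $\tau_X^*\overline P$ at $\tau_Xx$ in which the new Higgs field equals $\sigma y$. An automorphism with value $t$ in the first frame has value $\theta t$ in the second. So $\rho$ transforms sections of $\mathcal T$ by $t\mapsto\theta\circ t\circ\sigma$, which is antilinear on $\operatorname{Lie}\mathcal T$. Applying this to the gluing cocycle $f_i-f_j$, we obtain, for $g\in A$ and $m$ in the Hitchin fibre,
$$\rho(g\cdot m)=\tau(g)\cdot\rho(m),\qquad\text{where }\ \tau[\omega]=[\theta\,\sigma^*\omega].$$

If $m\in F$ is real, the map $g\mapsto g\cdot m$ therefore identifies $(A,\tau)$ with $(F,\rho)$. In the same way $(F',\rho)$ is identified with $(A',\tau')$, where $\tau'[\omega']=[\theta^t\sigma^*\omega']$. Since $\theta^2=1$ and $\sigma$ reverses the orientation of $C$,
$$\langle\tau\omega,\tau'\omega'\rangle=\frac1{|W|}\int_C\sigma^*\langle\omega\wedge\omega'\rangle=-\langle\omega,\omega'\rangle .$$
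Thus $\tau'=-\tau^t$. Theorem A(3) now shows that the real loci of $F$ and $F'$ have the same number of components. ∎

## 4. Two remarks

**Why there are no exceptional groups.** The lattice $\mathbb Z\alpha^\vee$ can be smaller than $L\cap\mathbb R\alpha^\vee$, as happens for $\mathrm{SO}(2r+1)$. This and the dual phenomenon cause the exceptional cases in [DP]. The proof above never compares these two lattices. Admissibility selects $\mathbb Z\alpha^\vee$ and $\mathbb Z\alpha$, and they are dual under $\frac12\langle\ ,\ \rangle$ for every root datum.

**The other sign.** Suppose instead that the real structure of $G'$ acts on $L'$ by $-\theta^t$, and that its Higgs fields carry the sign $-\epsilon$. Then $\sigma$ is unchanged, and the computation in §3.3 gives $\tau'=\tau^t$. The counts again agree, and in this case A(2) pairs the real components of the two Hitchin fibres directly.

## References

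[BGH] I. Biswas, O. García-Prada, J. Hurtubise, *Higgs bundles, branes and Langlands duality*, arXiv:1707.00392.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CR] C. W. Curtis, I. Reiner, *Representation Theory of Finite Groups and Associative Algebras*, Interscience, 1962.

[CZ] T.-H. Chen, X. Zhu, *Geometric Langlands in prime characteristic*, Compos. Math. 153 (2017); arXiv:1403.3981.

[DG] R. Donagi, D. Gaitsgory, *The gerbe of Higgs bundles*, Transform. Groups 7 (2002); arXiv:math/0005132.

[DP] R. Donagi, T. Pantev, *Langlands duality for Hitchin systems*, Invent. Math. 189 (2012); arXiv:math/0604617.

[GH] B. Gross, J. Harris, *Real algebraic curves*, Ann. Sci. École Norm. Sup. (4) 14 (1981).

[Mi] J. S. Milne, *Arithmetic Duality Theorems*, second edition, BookSurge, 2006.

[Su] T. Suzuki, *Duality invariance of Faltings heights, Hodge line bundles and global periods*, arXiv:2504.04993.
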